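\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sg}{\mathsf g}
\newcommand{\sm}{\mathsf m}
\newcommand{\tG}{\widetilde G}
\newcommand{\bj}{\mathbf j}
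\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Makeenko--Migdal equations determine lattice Yang--Mills--Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove single-location Makeenko--Migdal equations for the lattice Yang--Mills--Higgs theory with group $SO(N)$, $U(N)$ or $SU(N)$, together with their converse. On a finite lattice, for every $N$ and all couplings, we find all solutions that grow polynomially in the length of the strings and at most like $K^n$ in the number $n$ of loops. Here $K<N+2$ for the unitary groups and $K<N+4$ for $SO(N)$, and both thresholds are sharp. In particular, for $U(N)$ with a sphere-valued Higgs field, the Wilson expectations are the only normalized solution in this class. The trace identities are not assumed. We deduce them from the equations by means of free fermions.
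\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we refine the Makeenko--Migdal equations of the lattice Yang--Mills--Higgs (YMH) model, and we show that the refined equations determine the model.

The equations originate in \cite{MM79}. For pure lattice Yang--Mills they were proved by Chatterjee \cite{Cha19} and Jafarov \cite{Jaf16}, with other proofs in \cite{SSZ24,AN23} and an extension to general plaquette actions in \cite{Lem26}. Cao, Park and Sheffield \cite{CPS25} found a stronger form, in which every operation takes place at one marked location. Shen, Smith and Zhu \cite{SSZ25} recently included a Higgs field. Their equations are summed over all locations of a given edge or site, and the single-location form is left open in \cite[Remark~4.6]{SSZ25}.

Much less is known about the set of solutions. Uniqueness holds for the $N=\infty$ equations at small $\beta$, by contraction arguments \cite{Cha19,Jaf16,BCS24}; see also \cite{CGM09}. At finite $N$, Wilson loops obey trace (Mandelstam) identities, which the bootstrap literature imposes as separate constraints \cite{KZ25,LY26}. Eynard \cite{Eyn19} classified the solutions of the loop equations of several matrix models among functionals of $N$ eigenvalues, so there too the trace identities are built in. A converse for local statistics of random matrices is the subject of \cite{BH26}. We know of no earlier uniqueness theorem for the finite $N$ lattice equations at all couplings, even without a Higgs field.

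We consider the same groups and Higgs spaces as \cite{SSZ25}.
\begin{enumerate}
\item \emph{Real case.} $G=SO(N)$ with $N\ge2$, and $M$ is $\R^N$ or its unit sphere. Put $q=1$ and $\tG=O(N)$.
\item \emph{Complex case.} $G=U(N)$ with $N\ge1$ or $G=SU(N)$ with $N\ge 2$, and $M$ is $\C^N$ or its unit sphere. Put $q=2$ and $\tG=U(N)$.
\end{enumerate}
Let $(\lambda,\mu,\nu)$ be $(\frac12,\frac12,0)$ for $SO(N)$, $(1,0,0)$ for $U(N)$, and $(1,0,\frac1N)$ for $SU(N)$.

The lattice $\Lambda$ has dimension $d\ge2$. It is a discrete torus of side at least $3$, or a box containing a plaquette. Let $E^+$ contain one orientation of each edge. A configuration consists of $Q_e\in G$, with $Q_{e^{-1}}=Q_e^{-1}$, and $\Phi_x\in M$. For a path $\ell=e_1\cdots e_n$ put $Q_\ell=Q_{e_1}\cdots Q_{e_n}$. A \emph{line} is a path, a \emph{loop} is a closed path up to rotation, and both are called \emph{strings}. Their Wilson variables are
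\[
W_\ell=\Tr Q_\ell\quad\text{for a loop},\qquad W_\ell=\Phi_x^*Q_\ell\Phi_y\quad\text{for a line from $x$ to $y$}.
\]
The line of length zero at $x$ gives $\rho_x=|\Phi_x|^2$. For a collection $s$ of strings, $W_s$ is the product of their variables. The YMH measure, with expectation $\E$, has density proportional to $e^{\cS}$ with respect to the product of the Haar measures and the uniform or Lebesgue measures. Here
\[
\cS=\cU+\sum_xV(\rho_x),\qquad \cU=\beta\sum_p\operatorname{Re}W_p+\kappa\sum_{e\in E^+}\operatorname{Re}W_e ,
\]
with one orientation of each plaquette $p$, and $\beta,\kappa\in\R$. If $M$ is a vector space, $V$ is a real polynomial of degree $\theta\ge1$ with negative leading coefficient, and we put $\gamma=1/\theta$. When $V(\rho)=-m_0\rho+\text{const}$ we require $m_0>d|\kappa|$, which ensures integrability. If $M$ is a sphere, we put $V=0$, $\theta=1$ and $\gamma=0$.

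To speak of solutions, we treat the $W_\ell$ as formal variables. They generate a commutative complex algebra $\cA$, subject only to the following conventions:
\begin{itemize}
\item erasing a backtrack $ee^{-1}$ does not change $W_\ell$, and the null loop equals $N$;
\item $\rho_x=1$ if $M$ is a sphere, and $W_\ell=W_{\ell^{-1}}$ in the real case.
\end{itemize}
A function $\phi(s)$ respecting these conventions is the same as a linear functional on $\cA$. We put $\overline{W_\ell}=W_{\ell^{-1}}$, so that $\cS\in\cA$.

The operations at an edge are those of \cite{SSZ25}, listed below. In deformations and expansions, $ec$ runs over the plaquettes starting with $e$. The second string produced by a splitting is a loop, and so is the second string entering a merger. Switchings act on two lines.

\begin{center}\small
\begin{tabular}{lllc}
\toprule
Operation $\mathbb O$ & Positive & Negative & $c(\mathbb O)$\\
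\midrule
Deformation & $aeb\to aeceb$ & $aeb\to ac^{-1}b$ & $\beta$\\
Breaking a line & $aeb\to(ae,eb)$ & $aeb\to(a,b)$ & $\kappa$\\
Breaking a loop & $eb\to$ line $ebe$ & $eb\to$ line $b$ & $\kappa$\\
Expansion & adjoin the loop $(ec)^{-1}$ & adjoin the loop $ec$ & $\beta\nu$\\
 & adjoin the line $e^{-1}$ & adjoin the line $e$ & $\kappa\nu$\\
Splitting & $aebec\to(aec,be)$ & $aebe^{-1}c\to(ac,b)$ & $2\lambda$\\
Twisting & $aebe^{-1}c\to aeb^{-1}e^{-1}c$ & $aebec\to ab^{-1}c$ & $2\mu$\\
Merger & $(aeb,ec)\to aeceb$ & $(aeb,e^{-1}c)\to acb$ & $2\lambda$\\
 & $(aeb,e^{-1}c)\to aec^{-1}eb$ & $(aeb,ec)\to ac^{-1}b$ & $2\mu$\\
Switching & $(aeb,ced)\to(aed,ceb)$ & $(aeb,ce^{-1}d)\to(ad,cb)$ & $2\lambda$\\
 & $(aeb,ce^{-1}d)\to(aec^{-1},d^{-1}eb)$ & $(aeb,ced)\to(ac^{-1},d^{-1}b)$ & $2\mu$\\
\bottomrule
\end{tabular}
\end{center}

Given a marked location in $s$, let $\mathbb O^\pm$ list, with multiplicity, the results of the operations that use this location. In the last six rows it may be either of the two displayed locations. Let $t_s(e)$ be the number of occurrences of $e$ in $s$ minus the number of occurrences of $e^{-1}$.

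At a marked end $x$ of a line, an \emph{extension} prolongs the line by one edge. A \emph{gluing} joins the marked end to another line end at $x$ of the opposite kind, that is, a beginning to an ending. If both ends belong to one line, the result is a loop. An \emph{$\R$-gluing} joins two ends of the same kind. Let $r_x(s)$ be the number of line ends at $x$.

\begin{theorem}\label{thm:single}
Let $\phi(s)=\E W_s$, and let $s$ be a collection of strings, possibly with backtracks. For each marked location of an oriented edge $e$,
\begin{equation}\label{eq:edge}
2\big(\lambda N-\mu-\nu t_s(e)\big)\phi(s)=\sum_{\mathbb O}c(\mathbb O)\Big(\sum_{s'\in\mathbb O^-}\phi(s')-\sum_{s'\in\mathbb O^+}\phi(s')\Big).
\end{equation}
For each marked line end at a site $x$,
\begin{equation}\label{eq:site}
\phi(C_xW_s)=\kappa\sum_{\rm extensions}\phi(s')+q\sum_{\rm gluings}\phi(s')+(2-q)\sum_{\R\text{\rm -gluings}}\phi(s').
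\end{equation}
Here $C_x=-2V'(\rho_x)$ if $M$ is a vector space, and $C_x=qN-2+r_x(s)+\frac\kappa2\sum_{e=(x,y)}(W_e+W_{e^{-1}})$ if $M$ is a sphere.
\end{theorem}

Summing over the marks gives the main theorem of \cite{SSZ25}, with the expansions at a site normalized as in Lemma~4.2 there. Equations marked on a backtrack are familiar from the bootstrap \cite{KZ25,LY26}. Theorem~\ref{thm:single} is a short integration by parts, and our main concern is its converse. A \emph{solution} is any linear functional on $\cA$ satisfying \eqref{eq:edge} and \eqref{eq:site}.

\begin{definition}
Let $s$ have $n_0$ loops, $n_1$ lines and total length $|s|$. For $K\ge N$, a functional $\phi$ is \emph{$K$-tempered} if there are $C,D$ such that for all $s$
\begin{equation}\label{eq:temp}
|\phi(s)|\le C^{1+n_1}(n_1!)^\gamma\,(1+|s|)^D\,K^{n_0}.
\end{equation}
It is \emph{tempered} if this holds for some $K<K_*:=N+4/q$.

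It is \emph{normalized} if $\phi(1)=1$ and, when $G\ne U(N)$, also $\phi(\det_\ell)=1$ for every loop $\ell$. Here $\det_\ell\in\cA$ is Newton's expression for $\det Q_\ell$ in terms of $W_\ell,\dots,W_{\ell^N}$.

It is \emph{positive} if $\phi(F\bar F)\ge0$ and $\phi(\rho_xF\bar F)\ge0$ for all $F\in\cA$ and all $x$.
\end{definition}

The YMH expectations satisfy \eqref{eq:temp} with $K=N$ and $D=0$. Further solutions arise by changing the domain of integration. Let $Z=\tG/G$, which is trivial, $\{\pm1\}$ or $U(1)$. For $z\in Z^{E^+}$ and $\bj\in\{0,\dots,\theta-1\}^\Lambda$, put $\zeta_x=e^{i\pi j_x/\theta}$ and define the \emph{sector integral}
\[
I_{z,\bj}(F)=\int (Fe^{\cS})\big(Q,\zeta\Phi,\zeta\Phi^*\big)\,dQ\,d\Phi ,
\]
where each $Q_e$ is uniform on the coset $z_e$.

\begin{theorem}\label{thm:main}
Let $\phi$ be a tempered solution on $\Lambda$, for any couplings $\beta,\kappa$.
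\begin{enumerate}
\item[(i)] $\phi$ satisfies all trace identities. That is, it vanishes on the ideal $\cJ\subset\cA$ of elements that are zero as functions on $\tG^{E^+}\times M^\Lambda$.
\item[(ii)] There are distributions $T_\bj$ on $Z^{E^+}$ such that $\phi(F)=\sum_\bj\langle T_\bj,I_{\cdot,\bj}(F)\rangle$. Conversely, every such sum is a tempered solution.
\item[(iii)] Suppose that $\phi$ is normalized and, if $\theta\ge2$, positive. Then $\phi(s)=\E W_s$ for all $s$.
\end{enumerate}
\end{theorem}

For instance, if $G=U(N)$ and $M$ is a sphere, $\E W_s$ is the only solution with $\phi(1)=1$ and $|\phi(s)|\le N^{n_0}$. In the other cases, (ii) shows why extra conditions are needed in (iii). The growth threshold is optimal.

\begin{theorem}\label{thm:sharp}
For each $G$, $M$, $\Lambda$ and all couplings, there is a $K_*$-tempered solution that does not vanish on $\cJ$.
\end{theorem}

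On $\Z^d$ we call $\phi$ tempered if its restriction to each box is tempered. The equations then characterize the Gibbs states, defined as usual by the DLR conditions.

\begin{theorem}\label{thm:gibbs}
Let $M$ be a sphere. For all couplings, the tempered, normalized, positive solutions on $\Z^d$ are exactly the Wilson expectations of the YMH Gibbs measures.
\end{theorem}

\begin{remark}
Omitting the Higgs field from the proofs gives the same theorems for pure Yang--Mills. The single-location form matters: on one plaquette, the summed equations of \cite{SSZ25} have more than one normalized tempered solution (Remark~\ref{rem:summed}). We do not know whether the summed equations suffice on larger lattices.
\end{remark}

The difficulty lies in Theorem~\ref{thm:main}(i). The equations see $N$ only as the value of the null loop, and supermatrices obey the same loop equations as matrices \cite{DE09}. We restrict a solution to the powers of one plaquette and regard it as a functional on a fermionic Fock space. The equations force an invariance at high energy levels. This invariance exhibits the functional as an integral over eigenvalues, some of which may have multiplicity $-1$. Temperedness excludes those. We obtain one trace identity in this way, and differentiating it gives all the others.

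Free fermions are a standard description of characters; see \cite{Dou93}. Our level operators are modelled on the translation functors for walled Brauer algebras \cite{BS12}. The device of differentiating an annihilating ideal also appears in \cite{Eyn19}.

Section~\ref{sec:strings} sets up the formal calculus and proves Theorem~\ref{thm:single}. Section~\ref{sec:one} treats a single loop. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:gibbs}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Strings and formal tensors}\label{sec:strings}

\subsection{Tensors}

A \emph{diagram} is a formal monomial in the symbols $(Q_e)_{ij}$, $(\Phi_x)_i$, $(\Phi_x^*)_i$ and $\delta_{ij}$. Each index belongs to a site and occurs once (free) or twice (contracted). In the complex case a contraction joins a row index to a column index. A \emph{tensor} is a linear combination of diagrams with the same free indices. It is \emph{constant} if it involves only $\delta$'s.

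Indices are labels and take no values. We use only these rules: $\delta$ renames an index; $\delta_{ii}=N$; $Q_eQ_{e^{-1}}=\delta$; $\Phi_x^*\Phi_x=1$ for spheres; and $(Q_{e^{-1}})_{ij}=(Q_e)_{ji}$, $(\Phi_x^*)_i=(\Phi_x)_i$ in the real case. The tensors without free indices form $\cA$. Let
\[
\sA=\frac1{(N+1)!}\sum_{\sigma\in S_{N+1}}\operatorname{sgn}(\sigma)\,\delta_{i_1j_{\sigma(1)}}\cdots\delta_{i_{N+1}j_{\sigma(N+1)}}
\]
be the antisymmetrizer at a site. It is a nonzero tensor, although it vanishes on $\C^N$.

\begin{lemma}\label{lem:sft}
The algebra $\cA/\cJ$ consists of all $\tG^\Lambda$-gauge invariant polynomial functions on $\tG^{E^+}\times M^\Lambda$. The ideal $\cJ$ is spanned by the contractions of $\sA$, placed at any site, with other tensors.
\end{lemma}

\begin{proof}
We use the two fundamental theorems for $GL(N)$ and $O(N)$ \cite{Wey39}: invariant tensors are spanned by products of $\delta$'s, and the linear relations among these products are generated by $\sA$. The first statement follows from the first theorem by averaging over the gauge group.

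For the second, regard $F\in\cJ$ as a polynomial in unconstrained complex matrices and vectors. In the complex case, treat $Q_e,Q_{e^{-1}},\Phi_x,\Phi_x^*$ as independent. The entries of $Q_eQ_{e^{-1}}-1$, together with $\Phi_x^*\Phi_x-1$ for spheres, generate the ideal of a smooth variety in which $\tG^{E^+}\times M^\Lambda$ is Zariski dense. So $F$ lies in this ideal. By averaging and the first theorem, $F$ agrees as a polynomial with a sum of contractions of these generators with tensors. That sum is zero in $\cA$. The difference vanishes identically, so after polarization the second theorem writes it as a sum of contractions of $\sA$.
\end{proof}

\subsection{The equations in divergence form}

For $e=(x,y)$, define a derivation with two indices at $x$ by
\begin{equation}\label{eq:nabla}
\begin{aligned}
\nabla^e_{ij}(Q_e)_{kl}&=\lambda\delta_{kj}(Q_e)_{il}-\mu\delta_{ki}(Q_e)_{jl}-\nu\delta_{ij}(Q_e)_{kl},\\
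\nabla^e_{ij}(Q_{e^{-1}})_{kl}&=-\lambda(Q_{e^{-1}})_{kj}\delta_{il}+\mu(Q_{e^{-1}})_{ki}\delta_{jl}+\nu\delta_{ij}(Q_{e^{-1}})_{kl},
\end{aligned}
\end{equation}
and let it kill the other symbols. Put $\Delta_e=-\nabla^e_{ij}\nabla^e_{ji}$. At a site put $\nabla^x_i=q\,\partial/\partial(\Phi_x)_i-1_{\mathbb S}(\Phi_x^*)_i\mathcal N_x$. Here $\mathcal N_x$ counts the Higgs symbols at $x$, and $1_{\mathbb S}$ is $1$ for spheres and $0$ otherwise. Consider the equations
\begin{gather}
\phi\big(\nabla^e_{ij}X_{ji}+X_{ji}\nabla^e_{ij}\cS\big)=0,\label{eq:E}\\
\phi\big(\nabla^x_iX_i+X_i\nabla^x_i\cS-1_{\mathbb S}(qN-1)(\Phi_x^*)_iX_i\big)=0\label{eq:X}
\end{gather}
for all tensors $X$ with the indicated indices at $x$. We also include the conjugate of \eqref{eq:X}, in which $\Phi$ and $\Phi^*$ are exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We first show that these are exactly \eqref{eq:edge} and \eqref{eq:site}. Cutting $W_s$ just before the marked $e$ gives a diagram $X_{ji}$ with $X_{ii}=W_s$. Every two-index diagram at $x$ arises in this way, if necessary after inserting $ee^{-1}$ at the cut. By \eqref{eq:nabla}, the contributions to the expression in \eqref{eq:E} are the following.
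\begin{itemize}
\item The marked $e$ gives $(\lambda N-\mu-\nu)W_s$.
\item Each other $e$ gives $\lambda$ times a positive splitting, merger or switching, $-\mu$ times a negative twisting, merger or switching, and $-\nu W_s$.
\item Each $e^{-1}$ gives $-\lambda$ times a negative splitting, merger or switching, $\mu$ times a positive twisting, merger or switching, and $\nu W_s$.
\item The terms $\frac\beta2(W_{ec}+W_{(ec)^{-1}})$ and $\frac\kappa2(W_e+W_{e^{-1}})$ of $\cS$ are treated by the same two rules. Since $\lambda+\mu=1$, they give deformations, breakings and expansions, with coefficient $\pm c(\mathbb O)/2$ for $\mathbb O^\pm$.
\end{itemize}
Multiplying by $2$ gives \eqref{eq:edge}. Similarly, deleting $\Phi_x^*$ at a marked beginning point gives a diagram $X_i$ with $r_x(s)-1$ Higgs symbols at $x$. The derivative $q\,\partial/\partial(\Phi_x)_i$ produces the gluings from $X$, and the extensions and $2V'(\rho_x)W_s$ from $\cS$. The remaining terms give $-C_xW_s$ for spheres. This is \eqref{eq:site}. Ending points correspond to the conjugate equation.

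Now let $(v_\alpha)$ be a Hilbert--Schmidt orthonormal basis of the Lie algebra of $G$. Let $\partial_\alpha$ be the derivative along $Q_e\mapsto e^{tv_\alpha}Q_e$. The standard formula
\[
\sum_\alpha(v_\alpha)_{ij}(v_\alpha)_{kl}=-\lambda\delta_{il}\delta_{jk}+\mu\delta_{ik}\delta_{jl}+\nu\delta_{ij}\delta_{kl}
\]
shows that, on actual matrices, $\nabla^e_{ij}=-\sum_\alpha(v_\alpha)_{ij}\partial_\alpha$ and $\Delta_e=\sum_\alpha\partial_\alpha^2$. So for $\phi=\E$, equation \eqref{eq:E} follows from $\int\partial_\alpha(fe^\cS)\,dQ_e=0$. Equation \eqref{eq:X} is the divergence theorem on $M$.
\end{proof}

The same proof applies to the sector integrals. It also applies to Gibbs measures, after conditioning on all variables but one.

\subsection{Removing the interaction}

\begin{lemma}\label{lem:free}
For each $K\ge N$ there is a linear bijection $\phi\mapsto\psi$ from the $K$-tempered solutions with couplings $(\beta,\kappa)$ onto those with couplings $(0,0)$. It matches the corresponding sector integrals, and $\phi(\cJ)=0$ if and only if $\psi(\cJ)=0$. If $\gamma<1$, then $\psi(F)=\phi(Fe^{-\cU})$, and positivity is preserved.
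\end{lemma}

\begin{proof}
Let $H$ be a combination of plaquettes and one-edge lines, with total absolute coefficients $h_0$ and $h_1$. Since $(n+k)!\le2^{n+k}n!\,k!$, the series $\phi(W_se^H):=\sum_k\phi(W_sH^k)/k!$ is dominated by the right side of \eqref{eq:temp} times
\[
2^{n_1}\sum_{k_0,k_1\ge0}(1+4k_0+k_1)^D\,\frac{(Kh_0)^{k_0}}{k_0!}\,\frac{(2Ch_1)^{k_1}}{(k_1!)^{1-\gamma}}.
\]
If $\gamma<1$ this converges, and $\phi(\cdot\,e^H)$ is $K$-tempered. Apply \eqref{eq:E} and \eqref{eq:X} to $XH^k/k!$ and sum over $k$. This shows that $\phi(\cdot\,e^H)$ solves the equations with action $\cS+H$. The inverse map uses $-H$. Take $H=-\cU$. The assertions about $\cJ$ and the sector integrals hold term by term. Positivity follows by approximating $e^{H/2}$ by its Taylor polynomials.

If $\gamma=1$, the same argument works when $4Ch_1<1$. So it suffices to control $C$ uniformly along the segment from $(\beta,\kappa)$ to $(0,0)$, and to cover the segment by small steps. Choose $R\ge1$ with $2d|\kappa|(1+1/R)^D\le m_0+d|\kappa|$. Let $M_n<\infty$ be the supremum of $|\phi(s)|(R+|s|)^{-D}K^{-n_0}$ over collections with $n$ lines. By \eqref{eq:site},
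\[
2m_0M_n\le(m_0+d|\kappa|)M_n+(2K+4n)M_{n-1}.
\]
Hence $M_n\le M_0\,C_0^n\,n!$ with $C_0=(2K+4)/(m_0-d|\kappa|)$. This $C_0$ serves for every $K$-tempered solution along the segment.
\end{proof}

\section{Functionals of a single loop}\label{sec:one}

Let $U$ be one matrix symbol, and put $w_k=\Tr U^k$, so that $w_0=N$. Let $\cR$ be the polynomial algebra in the $w_k$ with $k\ne0$, where $w_{-k}=w_k$ in the real case. Let $\cJ_0\subset\cR$ be the ideal of elements vanishing on $\tG$. Let $\chi_j\in\cR$ be Newton's expression for $\Tr\wedge^jU$. We write $\Delta$ for the formal Laplacian in $U$, taken with $\nu=0$.

\subsection{Free fermions}

We introduce \emph{orbitals}, grouped into \emph{levels}, together with a vacuum and operators $T_k$ on the span of the orbitals.
\begin{itemize}
\item \emph{Complex case.} The levels are $l\in\Z+\frac{N-1}2$, each with orbitals $(l,\up)$ and $(l,\dn)$. The vacuum occupies $(l,\up)$ for $l\le\frac{N-1}2$ and $(l,\dn)$ for $l\ge-\frac{N-1}2$. The operator $T_k$ sends $(l,\varsigma)$ to $(l+k,\varsigma)$.
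\item \emph{Real case.} The orbitals are $[a]$ with $a\in\Z+\frac N2$, and $[a]$ has level $|a|$. For $l>0$ write $(l,\up)=[l]$ and $(l,\dn)=[-l]$. The vacuum occupies $a\le\frac N2-1$, and $T_k[a]=[a+k]+[a-k]$.
\end{itemize}
The Fock space $\cF$ has a basis of \emph{states}, the sets of orbitals that differ finitely from the vacuum. It carries creation and annihilation operators $\sfc^*(f)$ and $\sfc(f)$, linear in $f$, with the canonical anticommutation relations.

Let $\cF_0$ be spanned by the states having as many particles as the vacuum. In the complex case we require this for each spin. The \emph{energy} of such a state is the sum of $l^2$ over its particles, taken relative to the vacuum. Put $\eta_k=1$ in the real case with $k$ even, and $\eta_k=0$ otherwise.

\begin{lemma}\label{lem:fock}
There is a linear isomorphism $\cR\cong\cF_0$, sending $1$ to the vacuum, under which multiplication by $w_k$ for $k\neq0$ becomes
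\begin{equation}\label{eq:wk}
\eta_k+\sum_{\text{orbitals }o}\sfc^*(T_ko)\,\sfc(o).
\end{equation}
Each state is an eigenvector of $\Delta$, with eigenvalue $-\lambda$ times its energy.
\end{lemma}

\begin{proof}
For large $N'$, consider the character of $U(N')$ with highest weight $(\alpha,0,\dots,0,-\alpha')$, respectively the character of $O(N')$ indexed by a partition $\alpha$. These are polynomials in the $w_k$ that do not depend on $N'$, and they form a basis of $\cR$ \cite{Koi89,KT87}. Send them to the states with particles at
\[
\big(\alpha_i+\tfrac{N+1}2-i,\up\big)\ \text{ and }\ \big(i-\tfrac{N+1}2-\alpha_i',\dn\big),\qquad\text{respectively}\qquad\big[\alpha_i+\tfrac N2-i\big],\qquad i\ge1.
\]
In Weyl's determinant formula, multiplication by $w_k$ shifts one exponent by $k$, respectively by $\pm k$. This is the sum in \eqref{eq:wk}. In the real case take $N'$ odd. The fixed eigenvalue $1$ then adds $1$, and for odd $k$ the move $k/2\to-k/2$ adds $-1$. This gives $\eta_k$.

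The Casimir eigenvalue is $-\lambda$ times the energy, with $N'$ in place of $N$. The eigenvalue equation is polynomial in $N'$, so it also holds at $N'=N$.
\end{proof}

From now on we identify $\cR$ with $\cF_0$. We also use \eqref{eq:wk} on all of $\cF$.

\subsection{Admissible functionals}

Given $L>N$, the levels with $|l|\le L$ form the \emph{window}. The other levels form one \emph{tail} in the real case and two tails in the complex case. In the vacuum, each tail level holds exactly one particle. Define hopping and spin flip operators by
\[
\sB_{l'l}=\sum_{\varsigma}\sfc^*(l',\varsigma)\sfc(l,\varsigma),\qquad \sigma_l=\sfc^*(l,\up)\sfc(l,\dn)+\sfc^*(l,\dn)\sfc(l,\up).
\]
On a state in which two levels $l\ne l'$ are singly occupied, the anticommutation relations give
\begin{equation}\label{eq:swap}
\sB_{ll'}\sB_{l'l}=\begin{cases}0&\text{if the two spins agree},\\ 1-\sigma_l\sigma_{l'}&\text{if they differ}.\end{cases}
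\end{equation}

\begin{definition}\label{def:adm}
A linear functional $\Psi$ on $\cR$ is \emph{admissible of order} $D\in\{0,1,\dots\}$ if:
\begin{enumerate}
\item[(A1)] for some $L$, we have $\Psi\circ\sB_{l'l}=0$ for all adjacent levels $l,l'$ in a tail;
\item[(A2)] for some $C$ and $K<K_*$, we have $|\Psi(w_{k_1}\cdots w_{k_n})|\le C(1+\sum|k_i|)^DK^n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:one}
Every admissible functional vanishes on $\cJ_0$.
\end{proposition}

We begin with consequences of (A1). Since $[\sB_{l'l},\sB_{ll'}]=\sB_{l'l'}-\sB_{ll}$, the functional $\Psi$ vanishes on a state unless every tail level is singly occupied. Further commutators give $\Psi\circ(\sB_{l'l}-\delta_{ll'})=0$ for any $l,l'$ in the same tail. If $l,l'$ lie beyond $L+|k|$, the commutator $[w_k,\sB_{l'l}]$ is a combination of such operators. Hence $\Psi(h\,\cdot)$ is admissible of the same order for every $h\in\cR$.

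Up to sign, a state with singly occupied tails is $\sigma_\Sigma u:=\prod_{l\in\Sigma}\sigma_l\,u$. Here $u$ is a state of $\cF$ that agrees with the vacuum on the tails, and $\Sigma$ is a finite set of tail levels. By \eqref{eq:swap}, $\Psi$ is unchanged when a flip is moved within a tail. In the complex case, the condition $\sigma_\Sigma u\in\cF_0$ fixes the difference between the numbers of flips in the two tails. So in both cases
\begin{equation}\label{eq:a}
\Psi(\sigma_\Sigma u)=a(u,|\Sigma|)
\end{equation}
for some function $a$. We define the \emph{slope} of $\Psi$ by
\[
\Psi'(v)=\Psi\big((1-\sigma_l\sigma_{l'})v\big),
\]
where $l\ne l'$ are far out, and in opposite tails in the complex case. By \eqref{eq:a} the choice of $l,l'$ does not matter. The slope again satisfies (A1).

\begin{lemma}\label{lem:slope}
Let $\Psi$ satisfy {\rm(A1)} with window $L$, and let $v\in\cF_0$ be a state that agrees with the vacuum on the tails.
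\begin{enumerate}
\item[(a)] $\Psi(w_kw_{-k}v)-k\Psi'(v)$ has the same value for all even $k>4L$.
\item[(b)] For fixed $j\ne0$, $\Psi(w_kw_{-k-j}v)$ is bounded as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand by \eqref{eq:wk}. Every move touches a tail level, and a term contributes only if the tails end up singly occupied.

(a) In the real case, $\eta_k$ and the moves within the level $k/2$ give terms independent of $k$, by \eqref{eq:a}. Any other first move, from a level $l$ to a level $l'$, leaves a tail level empty or full. The second move must then go from $l'$ back to $l$. If one of the two levels is in the window, the term is again independent of $k$ by \eqref{eq:a}.

Suppose that both are tail levels. If they lie in the same tail and $|l-l'|=k$, the term is zero by \eqref{eq:swap}. What remains are the pairs in opposite tails in the complex case, and the pairs with $l+l'=k$ in the real case. In the latter the moves reverse the spin, so \eqref{eq:swap} applies with its two cases exchanged. Each remaining pair contributes $\Psi'(v)$, and their number is $k$ minus a constant.

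(b) Only boundedly many pairs of levels are joined both by a move of size $k$ and by a move of size $k+j$. So boundedly many terms survive. Each has at most two flips in the tails, and is therefore bounded by \eqref{eq:a}.
\end{proof}

It follows that $\Psi'(h)=\lim\Psi(w_kw_{-k}h)/k$ along even $k$. In particular, the slope of $\Psi(h\,\cdot)$ is $\Psi'(h\,\cdot)$.

\subsection{Zero slope}

\begin{lemma}\label{lem:zero}
If $\Psi$ is admissible and $\Psi'=0$, then $\Psi(\cJ_0)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a finite expansion.} Put $u_l^\pm=2^{-1/2}((l,\up)\pm(l,\dn))$. In the real case with $N$ even, put $u_0^+=[0]$; there is no $u_0^-$. The spans $H^\pm$ of the $u^\pm_l$ are invariant under $T_k$ and its transpose $T_k^t$.

For $\epsilon=\pm$ there is a nonzero functional $\omega_\epsilon$ on $\cF$, unique up to a scalar, such that
\begin{equation}\label{eq:omega}
\omega_\epsilon\circ\sfc(f)=0\quad(f\in H^\epsilon),\qquad\omega_\epsilon\circ\sfc^*(f)=0\quad(f\in H^{-\epsilon}).
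\end{equation}
On each level it extracts the component in which $u_l^\epsilon$ is occupied and $u_l^{-\epsilon}$ is empty. It can be normalized consistently, because on tail levels this component of the vacuum is nonzero. For finite sets of levels $A$ and $B$, put
\[
\omega_{\epsilon,A,B}=\omega_\epsilon\circ\prod_{l\in A}\sfc(u_l^{-\epsilon})\prod_{l\in B}\sfc^*(u_l^\epsilon).
\]
We say that it has \emph{type} $(\epsilon,|A|,|B|)$.

Since $\Psi'=0$, we have $a(u,j)=a_+(u)+(-1)^ja_-(u)$. In the complex case the parity of $j$ is fixed by $u$, and we take $a_-=0$. Consider the functional on $\cF$ that equals $\epsilon^{|\Sigma|}a_\epsilon(u)$ on $\sigma_\Sigma u$ and vanishes on the other states. It satisfies \eqref{eq:omega} on all tail levels. So it is a combination of the $\omega_{\epsilon,A,B}$ with $A,B$ in the window. Thus $\Psi$ is the restriction to $\cF_0$ of a finite combination of the $\omega_{\epsilon,A,B}$.

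\emph{Step 2: the action of $\cR$.} We have
\begin{equation}\label{eq:comm}
[w_k,\sfc^*(f)]=\sfc^*(T_kf),\qquad[w_k,\sfc(f)]=-\sfc(T_k^tf).
\end{equation}
So $\omega_\epsilon\circ w_k$ satisfies \eqref{eq:omega}, and it equals $b_k\omega_\epsilon$ for a constant $b_k$. To find $b_k$, evaluate on a state in which every level with two orbitals is singly occupied. Only $\eta_k$ and moves within a level contribute. In the complex case $b_k=0$. In the real case $b_k=\eta_k+\epsilon1_{\{k\equiv N\bmod2\}}$. This is the $k$th power sum of the following list of \emph{fixed eigenvalues}: $(\epsilon)$ if $N$ is odd, $(1,-1)$ if $N$ is even and $\epsilon=+$, and the empty list otherwise.

Counting particles, a term of type $(\epsilon,n,m)$ vanishes on $\cF_0$ unless
\begin{equation}\label{eq:count}
\tfrac2q(n-m)+b_2=N.
\end{equation}
We discard the other types.

Represent the span of the functionals of type $(\epsilon,n,m)$ by antisymmetric trigonometric polynomials $P(x_1,\dots,x_n;y_1,\dots,y_m)$, possibly with half-integer exponents. In the complex case use $u_l^{-\epsilon}\mapsto x^{-l}$ and $u_l^\epsilon\mapsto y^l$. In the real case use $[a]\mapsto x^a$ on $H^{-\epsilon}$ and $[a]\mapsto y^a$ on $H^\epsilon$. Distinct pairs $(A,B)$ give orthogonal polynomials on the torus $\mathbb T^{n+m}$. By \eqref{eq:comm}, composition with $h\in\cR$ multiplies $P$ by $\pi(h)$, where $\pi$ is the homomorphism
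\[
\pi(w_k)=b_k+\sum_{i=1}^nf_k(x_i)-\sum_{j=1}^mf_k(y_j),\qquad f_k(x)=\begin{cases}x^k&\text{in the complex case},\\x^k+x^{-k}&\text{in the real case}.\end{cases}
\]
If $m=0$, then by \eqref{eq:count} $\pi$ is evaluation at a matrix of $\tG$, so these terms vanish on $\cJ_0$. It remains to exclude $m\ge1$.

\emph{Step 3: isolating one type.} Suppose that $(\epsilon,n,m)$ occurs with polynomial $P\ne0$, where $m\ge1$ is maximal. Choose disjoint sets $A,B$ of levels with two orbitals, with $|A|=n$ and $|B|=m$. Let $P_*$ represent $\omega_{\epsilon,A,B}$. Define a vector $v_*\in\cF_0$ in which the levels of $A$ are full and those of $B$ are empty, and the other levels are as follows.
\begin{itemize}
\item In the complex case they are singly occupied, with spins chosen so that $v_*\in\cF_0$.
\item In the real case, each level up to a large $L'$ carries $u_l^\epsilon$ (nothing if $u_l^\epsilon$ does not exist), and the rest are as in the vacuum.
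\end{itemize}
Only finitely many types occur. For $L'$ large, a functional $\omega_{\epsilon',A',B'}$ of one of these types vanishes on $v_*$ unless $\epsilon'=\epsilon$, $A'\supset A$ and $B'\supset B$. Maximality of $m$ and \eqref{eq:count} then force $(A',B')=(A,B)$. Also $\omega_{\epsilon,A,B}(v_*)\ne0$. So there is a constant $c\ne0$ with
\begin{equation}\label{eq:torus}
\Psi(hv_*)=c\int_{\mathbb T^{n+m}}\pi(h)\,P\bar P_*\qquad(h\in\cR).
\end{equation}

\emph{Step 4: the growth bound.} The function $\xi=\pi(w_2+w_{-2})/2$ is real. By \eqref{eq:count}, its maximum is $N+4m/q\ge K_*>K$. By (A2) and \eqref{eq:torus},
\[
\Big|\int\xi^k\,\pi(h)P\bar P_*\Big|\le C_h(1+k)^DK^k .
\]
So the image under $\xi$ of the measure $\pi(h)P\bar P_*$ has a Cauchy transform that is holomorphic outside the disc of radius $K$. The image is therefore carried by $[-K,K]$, and
\begin{equation}\label{eq:outside}
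\int_{\{\xi>K\}}\pi(h)P\bar P_*=0\qquad(h\in\cR).
\end{equation}

The numbers $\pi(w_k)-b_k$ are the Fourier coefficients of $\sum\delta_{x_i}-\sum\delta_{y_j}$, symmetrized under inversion in the real case. This signed measure has maximal total variation exactly when $R:=\prod_{i,j}|f_1(x_i)-f_1(y_j)|^2$ is nonzero. In that event it determines $(x,y)$ up to permutations, and inversions in the real case. These symmetries preserve $R$ and $P\bar P_*$. Hence $R\bar PP_*$ is constant on the fibres of $(x,y)\mapsto(\pi(w_k))_k$. By Stone--Weierstrass it is a uniform limit of functions $\pi(h)$.

Now \eqref{eq:outside} gives $\int_{\{\xi>K\}}R|PP_*|^2=0$. This is impossible, since the integrand is a nonzero trigonometric polynomial, it is nonnegative, and $\{\xi>K\}$ is a nonempty open set.
\end{proof}

\subsection{General slope}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By Lemma~\ref{lem:zero} it suffices to show that $\Psi'=0$. We use induction on $D$. For $D=0$ this follows from Lemma~\ref{lem:slope}(a) and (A2).

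Let $D\ge1$. A monomial $h=w_{k_1}\cdots w_{k_n}$ is a combination of states that agree with the vacuum beyond $L_h=L+\sum|k_i|$. For even $k>4L_h$, Lemma~\ref{lem:slope}(a) gives
\[
\Psi'(h)=k^{-1}\big(\Psi(w_{2k}w_{-2k}h)-\Psi(w_kw_{-k}h)\big).
\]
Taking $k$ comparable to $L_h$ shows that $\Psi'$ is admissible of order $D-1$. By induction and Lemma~\ref{lem:zero}, $\Psi'(\cJ_0)=0$. So for $g\in\cJ_0$ the admissible functional $\Psi(g\,\cdot)$ has zero slope. Lemma~\ref{lem:zero} now gives $\Psi(\cJ_0^2)=0$.

By the Cayley--Hamilton theorem, $g_k=\sum_{j=0}^N(-1)^j\chi_jw_{k-j}$ lies in $\cJ_0$, and so does its conjugate. In $g_k\bar g_{k+N}$, the only term in which the two large indices are opposite is $(-1)^N\bar\chi_Nw_kw_{-k}$. By Lemma~\ref{lem:slope}, for each $h$ and even $k\to\infty$,
\[
0=\Psi(hg_k\bar g_{k+N})=(-1)^Nk\,\Psi'(h\bar\chi_N)+O(1).
\]
Thus $\Psi'(h\bar\chi_N)=0$ for all $h$. Since $\chi_N\bar\chi_N-1\in\cJ_0$, we conclude that $\Psi'=0$.
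\end{proof}

\section{Proof via the trace identities}\label{sec:proof}

\subsection{From one loop to all strings}

\begin{proposition}\label{prop:trace}
Let $\psi$ be a tempered functional on $\Lambda$ or on $\Z^d$. Suppose that for one edge $e$,
\begin{equation}\label{eq:free}
\psi(\nabla^e_{ij}X_{ji})=0\quad\text{for all tensors }X.
\end{equation}
Then $\psi(\cJ)=0$.
\end{proposition}

\begin{proof}
In the complex case \eqref{eq:free} preserves $t_s(e)$. So we may assume that $\psi$ is supported on collections with one value of $t_s(e)$. Let $p$ be a plaquette starting with $e$. Embed $\cR$ in $\cA$ by $U=Q_p$. On $\cR$ the operator $\Delta_e$ acts as $\Delta+\nu\,t_s(e)^2$.

\emph{Step 1: one identity.} We claim that $\Psi=\psi(F\,\cdot)$ is admissible for each $F\in\cA$. Condition (A2) follows from \eqref{eq:temp}.

By \eqref{eq:free}, $\psi(F_1\Delta_eF_2)=\psi(\nabla^e_{ij}F_1\nabla^e_{ji}F_2)$ is symmetric in $F_1,F_2$. The operator $\Delta_e$ adds no edges and no Higgs symbols, so it is locally finite. Thus $\cA$ is a sum of generalized eigenspaces, and these are mutually orthogonal for the form $\psi(F_1F_2)$. We may take $F$ in one of them, with eigenvalue $c$. In the complex case we also take $F$ homogeneous in $t_s(e)$. Let $\Xi$ be the finite set of eigenvalues that occur in $Fw_1$ and $Fw_{-1}$.

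Let $l,l'$ be adjacent levels far from $0$. Let $v$ be a state with eigenvalue $c_v$, and suppose that $\Psi(\sB_{l'l}v)\ne0$. By Lemma~\ref{lem:fock}, $\sB_{l'l}v$ is the component of $w_{\pm1}v$ with eigenvalue $c_v-\lambda(l'^2-l^2)+b$. Here $b$ comes from the term $\nu\,t_s(e)^2$, and our support assumption leaves only two possible values for it. By orthogonality this eigenvalue equals $c$, and
\[
\Psi(\sB_{l'l}v)=\psi(Fw_{\pm1}v).
\]
By orthogonality again, $c_v\in\Xi$. This bounds $|l'^2-l^2|=|l+l'|$ independently of $v$, which proves (A1).

Put $n=N+1$. Proposition~\ref{prop:one} applies to $\chi_n=\Tr(\sA U^{\otimes n})\in\cJ_0$. It gives $\psi(F\chi_n)=0$ for all $F\in\cA$.

\emph{Step 2: differentiation.} Call a tensor $Y$ \emph{null} if $\psi$ vanishes on every full contraction of $Y$ with another tensor. Nullity is preserved by multiplication and contraction. By \eqref{eq:free} and the Leibniz rule, it is also preserved by $\nabla^e_{ij}$.

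Let $\sg_{ij}$ be the sum, over the $n$ tensor factors, of the matrix unit $E_{ij}$ acting in that factor. It commutes with $\sA$, and
\[
\nabla^e_{ij}U^{\otimes n}=(\lambda\sg_{ji}-\mu\sg_{ij}-n\nu\delta_{ij})U^{\otimes n}.
\]
Consider the constant tensors $B$, possibly with extra free indices, for which $\Tr(B\sA U^{\otimes n})$ is null. The identity is one of them, by Step~1. In the complex case this class is closed under $B\mapsto B\sg_{ij}$.

In the real case it is closed under $B\mapsto B\sm_{ij}$, where $\sm_{ij}=\sg_{ij}-\sg_{ji}$. On $\wedge^n\C^{N'}$ we have $\sg_{ij}=\vartheta_i\,\partial/\partial\vartheta_j$ for anticommuting variables $\vartheta_i$. Expanding the four products gives
\[
\sm_{il}\sm_{lj}\sA=\big((N'-n-1)\sg_{ij}-(n-1)\sg_{ji}+n\delta_{ij}\big)\sA .
\]
For large $N'$ distinct diagrams are linearly independent, and both sides are polynomial in $N'$. So the identity holds formally at $N'=N$, where it yields
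\[
(N+2)\sg_{ij}\sA=\big(N\sm_{ij}-\sm_{il}\sm_{lj}+n\delta_{ij}\big)\sA .
\]
Hence the class is closed under $B\mapsto B\sg_{ij}$ in the real case too.

The symmetrization of $E_{i_1j_1}\otimes\cdots\otimes E_{i_nj_n}$ is a polynomial in the $\sg$'s and $\delta$'s. Taking it as $B$ shows that $\sA U^{\otimes n}$, with all indices free, is null. Multiplying by $(U^{-1})^{\otimes n}$ shows that $\sA$ is null at the initial site of $e$. Conjugating along paths shows that it is null at every site. Lemma~\ref{lem:sft} completes the proof.
\end{proof}

\subsection{Finite lattices}

When $M$ is a vector space we need the functionals
\[
\tau_j(f)=\int_0^\infty(fe^V)\big(e^{2\pi ij/\theta}\rho\big)\,\rho^{qN/2-1}\,d\rho,\qquad0\le j<\theta,
\]
on polynomials in one variable.

\begin{lemma}\label{lem:radial}
The $\tau_j$ form a basis of the solutions of
\begin{equation}\label{eq:radial}
\tau\big((qN/2+n+\rho V'(\rho))\rho^n\big)=0\qquad(n\ge0).
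\end{equation}
If a solution satisfies $\tau(f\bar f)\ge0$ and $\tau(\rho f\bar f)\ge0$ for all $f$, it is a multiple of $\tau_0$.
\end{lemma}

\begin{proof}
Each $\tau_j$ is a solution, by integration by parts. A solution is determined by its first $\theta$ moments.

Let $\mathfrak m$ be a complex measure on the union of the rays $e^{2\pi ij/\theta}\R_+$. Suppose that $\int e^{c|\rho|^\theta}d|\mathfrak m|<\infty$ for some $c>0$, and that all moments vanish. For $0\le k<\theta$, the image of $\rho^k\mathfrak m$ under $\rho\mapsto\rho^\theta$ has exponential tails and zero moments, so it is zero. Inverting a Vandermonde matrix gives $\mathfrak m=0$ away from the origin. The zeroth moment then gives $\mathfrak m=0$.

It follows that the $\tau_j$ are independent. A solution with the two positivity properties is represented by a measure on $\R_+$, by Stieltjes' theorem. Its moments are $O(C^n(n!)^{1/\theta})$, so the previous paragraph applies to the difference of the two representations.
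\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{lem:free} and Proposition~\ref{prop:trace}.

(ii) The sector integrals are solutions, and they are $N$-tempered because $|W_s|\le N^{n_0}\max_x|\rho_x|^{n_1}$. When $Z=U(1)$, each derivative in $z$ costs a factor $O(1+|s|)$ and a polynomial in the $\rho_x$. So the sums in (ii) are tempered solutions.

For the other direction, Lemma~\ref{lem:free} reduces us to a solution $\psi$ with $\beta=\kappa=0$. By (i) and Lemma~\ref{lem:sft}, it is a functional on gauge invariant polynomial functions. On these, $\Delta_e$ is locally finite and self-adjoint. Its kernel consists of the functions invariant under $Q_e\mapsto gQ_e$ for $g\in G$. Since $\psi\circ\Delta_e=0$, we get
\begin{equation}\label{eq:average}
\psi(F)=\psi(\Pi F),
\end{equation}
where $\Pi$ averages over these translations on all edges.

The function $\Pi F$ depends on $Q$ only through the cosets $z_e$. It is gauge invariant, and $G$ is transitive on spheres, so it depends on $\Phi$ only through the $\rho_x$. Thus it is a combination of monomials $z^\bk\rho^\bn$, where $z^\bk$ is a gauge invariant character of $Z^{E^+}$. If $Z$ is nontrivial, invariance means that $\bk$ is a cycle with coefficients in $\Z$ or $\Z/2$. Then $z^\bk=\det_\ell$ for a loop $\ell$ of length $O(1+|\bk|)$. By \eqref{eq:temp}, $\psi(z^\bk\rho^\bn)$ grows at most polynomially in $\bk$ for fixed $\bn$.

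For spheres there is no $\rho$, and we put $T(\bk)=\psi(z^\bk)$. For vector spaces, \eqref{eq:X} with $X_i=(\Phi_x)_iz^\bk\rho^\bn$ is \eqref{eq:radial} in the variable $\rho_x$. By Lemma~\ref{lem:radial},
\[
\psi(z^\bk\rho^\bn)=\sum_\bj T_\bj(\bk)\prod_x\tau_{j_x}(\rho_x^{n_x}).
\]
The $T_\bj(\bk)$ are fixed linear combinations of the values with all $n_x<\theta$, so they grow polynomially. Extended by zero to the other characters, they are the Fourier coefficients of distributions on $Z^{E^+}$. Together with \eqref{eq:average}, this is (ii), up to constant factors.

(iii) Suppose that $\theta\ge2$. Then the functional $\psi$ of Lemma~\ref{lem:free} is positive. Let $H$ be a polynomial in the invariant characters and the $\rho_y$ with $y\ne x$. By Lemma~\ref{lem:radial}, $f\mapsto\psi(f(\rho_x)H\bar H)$ is a multiple of $\tau_0$. By polarization the same holds with $H$ in place of $H\bar H$. Therefore $T_\bj=0$ for $\bj\ne0$.

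So in all cases $\phi(F)=\langle T_0,I_{\cdot,0}(F)\rangle$. The function $\mathcal Z(z)=I_{z,0}(1)$ is smooth, gauge invariant and strictly positive. Normalization says that $\mathcal ZT_0$ agrees with the Dirac mass at $z=1$ on invariant characters. Hence they agree on all smooth invariant functions, and
\[
\phi(F)=\big\langle\mathcal ZT_0,\,I_{\cdot,0}(F)/\mathcal Z\big\rangle=I_{1,0}(F)/\mathcal Z(1)=\E F.\qedhere
\]
\end{proof}

\subsection{The infinite lattice}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
Gibbs expectations are solutions by Section~\ref{sec:strings}, and they are tempered, normalized and positive.

Conversely, let $\phi$ have these properties. For a box $B$, let $\cU_B$ be the sum of the terms of $\cU$ that contain an edge of $B$. As in Lemma~\ref{lem:free}, $\psi=\phi(\cdot\,e^{-\cU_B})$ is tempered and satisfies \eqref{eq:free} on the edges of $B$. By Proposition~\ref{prop:trace}, $\psi$ vanishes on $\cJ$, and hence so does $\phi$. If $G\ne U(N)$, then $\phi(|\det_\ell-1|^2)=0$. By Cauchy--Schwarz, $\phi$ and $\psi$ then vanish on all multiples of $\det_\ell-1$.

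Equation \eqref{eq:average} holds with $\Pi$ averaging over the edges of $B$. So for $F$ supported in $B$ we have $\psi(F)=\psi(1)\int F$, where the integral is for the product of the uniform measures on $G$ and $M$. By Cauchy--Schwarz,
\[
|\phi(F)|^2\le\phi(e^{\cU_B})\,\psi(F\bar F)=C_B\int|F|^2 .
\]
Thus on each box $\phi$ is a positive functional that is continuous in the uniform norm.

Let $\mathcal G$ be the group of $\tG$-valued gauge transformations that preserve the set of $G$-valued configurations. By Lemma~\ref{lem:sft}, strings separate its orbits. By Stone--Weierstrass and Kolmogorov extension, there is a unique $\mathcal G$-invariant probability measure $\mathbf P$ with Wilson expectations $\phi$.

The measure $e^{-\cU_B}\mathbf P$ and its average over $G$-translations on the edges of $B$ are both $\mathcal G$-invariant. By \eqref{eq:average} they have the same Wilson expectations, so they coincide. Hence, under $e^{-\cU_B}\mathbf P$, the edge variables of $B$ are Haar distributed and independent of everything else. Gauge invariance then makes $\Phi_x$ uniform and independent at the interior sites of $B$. This is the DLR condition for these edges and sites, and such sets exhaust $\Z^d$.
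\end{proof}

\section{Sharpness}\label{sec:sharp}

By Lemma~\ref{lem:free} it suffices to prove Theorem~\ref{thm:sharp} for $\beta=\kappa=0$. At these couplings a $U(N)$ solution is also an $SU(N)$ solution, because the $SU(N)$ derivation is the traceless part of the $U(N)$ one. So we take $\nu=0$. We construct a solution for one loop, then for all loops, and then for all strings.

\subsection{One loop}

Take variables $x_1,\dots,x_n$ and $y$, with signs $\epsilon_{x_i}=1$ and $\epsilon_y=-1$. Below, $z$ and $z'$ range over all these variables. In the complex case let $n=N+1$ and
\[
\pi(w_k)=\sum_z\epsilon_zz^k,\qquad v_k(z)=z^k,\qquad\varpi=\prod_{z<z'}\Big(2-\frac z{z'}-\frac{z'}z\Big)^{\epsilon_z\epsilon_{z'}}.
\]
In the real case let $n=\lfloor N/2\rfloor+1$, let $b\in\{0,1\}$ be the parity of $N$, and let
\begin{gather*}
\pi(w_k)=b+\sum_z\epsilon_z(z^k+z^{-k}),\qquad v_k(z)=z^k-z^{-k},\\
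\varpi=(y-y^{-1})^2\prod_z(2-z-z^{-1})^{b\epsilon_z}\prod_{z<z'}\big(z+z^{-1}-z'-z'^{-1}\big)^{2\epsilon_z\epsilon_{z'}}.
\end{gather*}
Thus $\pi(w_k)$ is the supertrace of the $k$th power of a diagonal element of the supergroup $\mathbb G=GL(N+1|1)$, respectively $\mathbb G=OSp(N+2|2)$, and $\varpi$ is the Weyl density. Let $\phi_1(h)$ be the average of $\pi(h)\varpi$ over $|x_i|=1$, $|y|=\varrho$. It does not depend on $\varrho\in(0,1)$.

For $k\ge1$, \eqref{eq:nabla} gives
\[
\nabla_{ij}(U^k)_{ji}=\sum_{a=0}^{k-1}(\lambda w_aw_{k-a}-\mu w_{k-2a}),\qquad(U^k)_{ji}\nabla_{ij}w_l=l(\lambda w_{l+k}-\mu w_{l-k}).
\]
Compare these with the logarithmic derivative of $\varpi$, one pair of variables at a time. The result is
\[
\pi\big(\nabla_{ij}(hU^k)_{ji}\big)\,\varpi=\lambda\sum_zz\,\partial_z\big(v_k(z)\,\pi(h)\,\varpi\big).
\]
The case $k<0$ is symmetric, and $k=0$ is immediate. The right side has average zero. Hence $\phi_1$ solves \eqref{eq:free} for one matrix.

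The Laurent polynomial $\pi(\chi_{N+1})$ has leading term $(-y)^{N+1}$ in $y$. It vanishes when $y=x_i$, and in the real case also when $y=x_i^{-1}$. So $\pi(\chi_{N+1}\bar\chi_{N+1})\varpi$ is a nonzero Laurent polynomial. It has constant sign on the unit torus, and therefore
\begin{equation}\label{eq:nonzero}
\phi_1(\chi_{N+1}\bar\chi_{N+1})\ne0.
\end{equation}

\subsection{All loops}

Formal tensors can be evaluated on $\mathbb G$, with traces becoming supertraces. We use three published facts.
\begin{enumerate}
\item[(S1)] The regular functions on $\mathbb G$ carry a nonzero, two-sided invariant integral. It has the form $\int_{\mathbb G}f=\int_{\mathbb G_0}\mathsf Df$, where $\mathsf D$ is a fixed element of the enveloping algebra and $\mathbb G_0$ is the compact form of the even subgroup \cite{SZ05,CZ12}.
\item[(S2)] Every $\mathbb G$-invariant element of a mixed tensor power of the defining representation is the value of a constant tensor \cite{BR87,LZ17}.
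\item[(S3)] A \emph{tensor ideal} is a family of spaces of constant tensors that is closed under multiplication by constant tensors and under contraction. The nonzero proper tensor ideals are the kernels of evaluation on $\C^{N+m|m}$, respectively $\C^{N+2m|2m}$, for $m\ge0$. They form a decreasing chain \cite[Section~7]{Cou18}.
\end{enumerate}

Fix a rooted spanning tree of $\Lambda$. Loops become conjugacy classes in a free group with generators $U_1,\dots,U_r$. Orient the tree edges away from the root, and conjugate $X$ by the tree path to the initial site of $e$. This turns $\nabla^e_{ij}X_{ji}$ into a sum of left and right divergences in the generators. Right divergences are also left divergences, since \eqref{eq:nabla} gives
\[
\nabla^{e^{-1}}_{ij}X_{ji}=-\nabla^e_{ij}(Q_eXQ_e^{-1})_{ji}.
\]
So it suffices to solve \eqref{eq:free} for each generator.

Let $F$ be a polynomial in loops, and integrate $U_2,\dots,U_r$ over $\mathbb G$. By (S2) the result is the value at $U_1$ of some $h\in\cR$. Put $\phi_0(F)=\phi_1(h)$. This is well defined, because $\phi_1(h)$ depends only on $\pi(h)$. Treating one variable separately in this way is akin to the modified traces of \cite{GKP11}.

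Equation \eqref{eq:free} holds for $U_2,\dots,U_r$ by invariance of the integral. For $U_1$, the other integrations turn $X$ into a sum of terms $hU_1^k$, again by (S2). So that equation follows from the one-loop case.

Next we bound $\phi_0(s)$, choosing $\varrho=1-1/(2+|s|)$. Then $|\varpi|$ is polynomially bounded in $|s|$, and $\varrho^{-|s|}$ is bounded. The operators $\mathsf D$ produce polynomially many terms, each with boundedly many fixed matrices inserted. All other factors are unitary, apart from the entries $y^{\pm1}$. The defining representation has total dimension $K_*$. Hence
\[
|\phi_0(s)|\le C(1+|s|)^DK_*^{n_0}.
\]

Finally, consider the constant tensors whose value on the superspace equals $\int_{\mathbb G}Y(U)$ for some tensor $Y$. They form a tensor ideal. By (S1) and (S2), it strictly contains the kernel for $m=1$. By (S3) it contains $\sA$, say $\int_{\mathbb G}Y=\sA$. The element
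\[
F=\Tr\big(Y(U_2)\cdots Y(U_r)\,\sA\,U_1^{\otimes(N+1)}\big)\,\bar\chi_{N+1}(U_1)
\]
lies in $\cJ$, and $\phi_0(F)\ne0$ by \eqref{eq:nonzero}.

\subsection{All strings}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\mathsf M_n$ be the $n$th moment of $\rho_x$ under the YMH measure at zero coupling. Define a linear map $\mathsf W$ from $\cA$ to polynomials in loops. At a site with $2n$ Higgs symbols, sum over their pairings by $\delta$'s, pairing $\Phi$ with $\Phi^*$ in the complex case. Then multiply by $\mathsf M_n/\prod_{k<n}(N+2k/q)$. If there is no pairing, the result is zero.

The plain sum $\mathsf P$ over pairings at $x$ satisfies
\[
\mathsf P\big(\partial X_i/\partial(\Phi_x)_i\big)=\mathsf P\big((\Phi_x^*)_iX_i\big),\qquad\mathsf P(\rho_xY)=(N+2n/q)\,\mathsf P(Y),
\]
where $Y$ has $2n$ Higgs symbols at $x$. So $\mathsf W$ respects $\rho_x=1$ for spheres. The same two identities show that $\mathsf W$ kills the expression in \eqref{eq:X}. For vector spaces this reduces to \eqref{eq:radial} for the moments $\mathsf M_n$. For spheres it reduces to $\mathsf M_n=\mathsf M_{n+1}$. Also, $\mathsf W$ commutes with $\nabla^e$.

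Hence $\phi=\phi_0\circ\mathsf W$ is a solution, and it equals $\phi_0$ on loops. The number of pairings at a site is at most $\prod_{k<n}(N+2k/q)$. At most $n_1$ new loops are created, and $\prod_x\mathsf M_{n_x}\le C^{n_1}(n_1!)^\gamma$. So $\phi$ is $K_*$-tempered, and it does not vanish on $\cJ$.
\end{proof}

\begin{remark}\label{rem:summed}
Let $\Lambda$ be one plaquette, $G=U(N)$ and $\beta=\kappa=0$. The summed edge equations of \cite{SSZ25} then read $\phi\circ\Delta_e=0$. Let
\[
\mathsf G=-\frac{\partial\Delta}{\partial N}=\sum_{k\ne0}|k|\,w_k\frac{\partial}{\partial w_k}-2\sum_{k>0}k^2\frac{\partial^2}{\partial w_k\,\partial w_{-k}} .
\]
The eigenbasis of $\cR$ in Lemma~\ref{lem:fock} does not depend on $N$, so $\mathsf G$ commutes with $\Delta$. Therefore $\Psi(h)=\int_{U(N)}\mathsf Gh$ satisfies $\Psi\circ\Delta=0$. It is $N$-tempered, with $\Psi(1)=0$ and $\Psi(w_kw_{-k})=2k(N-k)$ for $k>N$. So $\E+\Psi\circ\mathsf W$ is a second normalized tempered solution of the summed equations. Taking $M$ to be a sphere, Theorem~\ref{thm:main} shows that it violates \eqref{eq:edge}. Thus the single-location equations are strictly stronger than the summed ones.
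\end{remark}

\end{document}
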